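\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\stepcounter{section}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bH{\mathbb{H}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\bA{\mathbf{A}}
\def\bE{\mathbf{E}}
\def\bL{\mathbf{L}}
\def\bM{\mathbf{M}}
\def\bR{\mathbf{R}}
\def\bV{\mathbf{V}}
\def\bW{\mathbf{W}}
\def\eps{\epsilon}

\title[Local systems and the number of zeros of 1-forms]{Rank one local systems and the number of zeros of logarithmic 1-forms}
\author{Claude}
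\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a smooth very affine variety, the number of zeros of a general logarithmic 1-form is the signed Euler characteristic, known in statistics as the maximum likelihood degree. We show that small cohomology support loci force this number to be large. If the variety has dimension $n$ and the loci below the middle degree cut out a set of codimension $\delta>n$ in the space of logarithmic 1-forms, then there are at least $\eps_n\delta^{n/2}$ zeros. This bound holds on every smooth quasi-projective variety, and it has a version for singular subvarieties of tori. For very affine surfaces we obtain $\eps\,\delta\log\delta$. The classical inequalities of Castelnuovo--de Franchis type are linear in $\delta$.
\end{abstract}

\maketitle

\section*{}

This note is about how many zeros a logarithmic 1-form must have, and about what rank one local systems say on this number. We are mainly interested in non-compact varieties, and in particular in very affine ones, that is, in closed subvarieties of algebraic tori.

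Let $U$ be a smooth irreducible quasi-projective complex variety of dimension $n$. Inside the character group $\bM_B(U)=\Hom(\pi_1(U),\bC^*)$ lie the cohomology support loci
$$
\bV^i=\{\rho\in\bM_B(U)\mid H^i(U,L_\rho)\ne0\},
$$
with $L_\rho$ the local system of monodromy $\rho$. By \cite{BW}, each irreducible component of $\bV^i$ is a subtorus translated by a torsion point. Denote by
$$
\bR^i\subset H^1(U,\bC)
$$
the union of the Lie algebras of the subtori which occur in $\bV^0,\dots,\bV^i$.

Write $U=X\setminus D$, where $X$ is smooth and projective and $D$ has simple normal crossings, and put
$$
\bW=H^0(X,\Omega^1_X(\log D)).
$$
Let $\bW^i$ be the set of forms whose zero locus has codimension at most $i$. Budur, Wang and Yoon \cite{BWY}, extending a theorem of Green and Lazarsfeld \cite{GL}, proved that $\bR^i\cap\bW\subset\bW^i$. Thus the support loci below the middle degree produce special forms with non-isolated zeros. Our main result is that when these loci are small, the \emph{general} form has many isolated zeros. We measure their size by
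$$
\delta(U)=\codim_\bW(\bR^{n-1}\cap\bW).
$$
By the inclusion just quoted, $\delta(U)\ge\codim\bW^{n-1}$. If $\bW=H^1(U,\bC)$, as for complements of hypersurfaces in $\bP^n$, then $\delta(U)$ is the codimension of $\bigcup_{i<n}\bV^i$ in $\bM_B(U)$.

\begin{thrm}\label{thrmMain}
Let $U$ be a smooth quasi-projective variety of dimension $n\ge2$ with $\delta=\delta(U)>n$. Then a general $w\in\bW$ has at least
$$
\left(\frac{\delta-n+1}{324\,n^3}\right)^{n/2}
$$
nondegenerate zeros in $U$. Moreover,
$$
h^0(X,K_X+D)\ge\left(\frac{\delta-n+1}{108\,n}\right)^{n/2}.
$$
\end{thrm}

If $U$ is very affine, a general $w$ has exactly $(-1)^n\chi(U)$ zeros in $U$, see \cite{FK,Hu}. The theorem then bounds the Euler characteristic from below. It also applies to finite \'etale covers $U'\to U$ of growing degree $k$. Since $h^0(K_{X'}+D')\le b_n(U')=O(k)$, we get $\delta(U')=O(k^{2/n})$.

The maximum likelihood degree of an irreducible subvariety $Y$ of a torus is the number of zeros of a general invariant 1-form on the smooth locus of $Y$, see \cite{Hu,HS}. It satisfies the same bound, whatever the singularities of $Y$.

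\begin{thrm}\label{thrmML}
Let $Y$ be an irreducible closed subvariety of dimension $n\ge2$ of an algebraic torus $T$, and let $s>n$. Suppose that the image of $Y$ in $T/T'$ has dimension $n$ for every subtorus $T'$ of dimension less than $s$. Then the maximum likelihood degree of $Y$ is at least $\big((s-n+1)/324n^3\big)^{n/2}$.
\end{thrm}

For surfaces these bounds are linear. A refinement of the argument gains a logarithm.

\begin{thrm}\label{thrmSurf}
There is an absolute constant $\eps>0$ such that every smooth quasi-projective surface $U$ with $\delta=\delta(U)>2$ satisfies $h^0(X,K_X+D)\ge\eps\,\delta\log\delta$. If $U$ is very affine, then also $\chi(U)\ge\eps\,\delta\log\delta$.
\end{thrm}

The model for such statements is the Castelnuovo--de Franchis inequality $p_g\ge2q-3$ for projective surfaces without pencils of genus at least two. It was extended to higher dimensions by Catanese \cite{C}, and then, through the codimension of support loci, by Pareschi--Popa \cite{PP} and Lazarsfeld--Popa \cite{LP}. Budur \cite{Bu} adapted the last method to hyperplane arrangements. For fixed $n$, the bounds of \cite{C,PP,LP} on the geometric genus and the holomorphic Euler characteristic grow linearly.

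Linear growth is all that is true for forms with higher order poles. The differentials of the polynomials of degree at most $k$ on $\bC^n$ form a space of dimension about $k^n/n!$, in which those coming from a map to a variety of smaller dimension span only $O(k^{n-1})$ dimensions. Yet a general one has just $(k-1)^n$ zeros. So Theorem \ref{thrmMain} is not a local statement about closed forms.

It was left open in \cite{BWY} whether the support loci determine the strata $\bW^i$. They do not: the strata can be nonlinear \cite{DHLW}, and zeros can be invisible to all local systems \cite{CKSW}. Theorem \ref{thrmMain} gives a relation between the two sides which holds in spite of these examples.

We do not claim that the exponent $n/2$ is optimal. Products of curves show that it cannot exceed $n$, and Beck's theorem \cite{Be} on real arrangements suggests that $n$ is the truth. We have not been able to prove this. Going beyond $(n+1)/2$ would require an essential use of characteristic zero. Indeed, for the complement of all $\mathbb F_p$-rational hyperplanes in $\bP^n$, the number $s$ has order $p^n$, while the signed Euler characteristic is $\prod_{i=1}^n(p^i-1)$.

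The proof is convex-geometric. To each ellipsoid in $\bW$ we attach a Monge--Amp\`ere volume of $U$. If there are few logarithmic $n$-forms, some section of the ellipsoid of bounded dimension carries a large share of the volume. For an ellipsoid in extremal position, the Brunn--Minkowski inequality forbids this. Extremal positions go back to John and are used in a similar spirit in \cite{Ba}. Deducing rank bounds from a scaling and a trace estimate is an idea we take from work on the Sylvester--Gallai theorem \cite{DSW}. Qualitative relatives of our results are Gromov's theorem on $L^2$ forms \cite{Gr} and, for Theorem \ref{thrmSurf}, the sublinear bound on the second eigenvalue multiplicity of graphs in \cite{JTYZZ}. The passage from $n$-forms to zeros is a quantitative logarithmic form of the vanishing arguments of Zhang \cite{Z}, Popa--Schnell \cite{PS} and Villadsen \cite{V}.

\section{Proof of Theorem \ref{thrmMain}}

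Throughout, $n\ge2$. Let $\bE\subset\bW$ be either $\bW$ itself, or the span of the forms $du/u$ for finitely many units $u$ on $U$. In both cases there is a morphism $a\colon U\to G$ to a semi-abelian variety which identifies $\bE$ with the invariant 1-forms on $G$. In the first case $G$ is the quasi-Albanese variety, and in the second it is a torus.

Call a subspace of $\bE$ \emph{isotropic} if the wedge product of any $n$ of its elements is zero. Let $c=c(\bE)$ be the least codimension of an isotropic subspace, and let $r$ be the rank of
$$
\textstyle\bigwedge^n\bE\longrightarrow H^0(X,K_X+D).
$$
The statement that we actually prove is the following.

\begin{thrm}\label{thrmE}
Suppose that $c\ge2$. Then:

(i) $r\ge(c/108n)^{n/2}$;

(ii) a general $w\in\bE$ has at least $r/((n+1)n^n)$ nondegenerate zeros in $U$.
\end{thrm}

Since $n+1\le3^{n/2}$, Theorem \ref{thrmMain} follows from Theorem \ref{thrmE} and the next lemma.

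\begin{lemma}\label{lemJump}
$c(\bW)\ge\delta(U)-n+1$.
\end{lemma}

\begin{proof}
A subspace of $\bW$ of codimension at most $\delta(U)-n$ contains an $n$-dimensional subspace $\Lambda$ with $\Lambda\cap\bR^{n-1}=0$. Let $w_1,\dots,w_n$ be a basis of $\Lambda$. We have to show that $w_1\wedge\dots\wedge w_n\ne0$. Consider the perfect complex of $\bC[t_1,\dots,t_n]$-modules
$$
C=R\Gamma\Big(X,\big(\Omega_X^\bullet(\log D)\otimes_\bC\bC[t_1,\dots,t_n],\ d+\textstyle\sum t_jw_j\big)\Big).
$$
For small $t$ no residue is a positive integer. Hence the derived fiber of $C$ at $t$ computes the cohomology of $U$ with values in the local system $\exp(-\sum t_jw_j)$, by \cite{De1}. By the choice of $\Lambda$, this vanishes in degrees less than $n$ for all small $t\ne0$.

Now localize $C$ at the origin, and let $S$ be the local ring. Then $C$ is represented by a finite free complex in degrees $\ge0$, and $H^k(C)$ has finite length for $k<n$. Since $S$ has depth $n$, the acyclicity lemma of Peskine and Szpiro gives $H^k(C)=0$ for $k<n$.

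Logarithmic forms are closed, so the Koszul complex $(\bigwedge^\bullet\Lambda\otimes S,\sum t_jw_j)$ maps to $C$. This morphism is nonzero in the derived category, because modulo the maximal ideal it sends $1$ to $1\in H^0(U,\bC)$. Its source is quasi-isomorphic to $\bC[-n]$ and its target has no cohomology below degree $n$. It is therefore nonzero on $H^n$, where it sends a generator to the class of $w_1\wedge\dots\wedge w_n$.
\end{proof}

We begin with part (ii) of Theorem \ref{thrmE}. As $c\ge1$, the space $\bE$ generates $\Omega^1_U$ on a dense open set $U^\circ$. Sending $x\in U^\circ$ to $T_xU\subset\bE^*=\Lie G$ defines the Gauss map to a Grassmannian. Let $X'\to X$ be a smooth projective birational model, isomorphic over $U^\circ$, on which this map is a morphism. Let $\cE$ be the pull-back of the universal quotient of $\bE$ of rank $n$. The pairs $(x,w)$ such that $w$ vanishes at $x$ as a section of $\cE$ form a vector bundle over $X'$, of total dimension $\dim\bE$. So a general $w\in\bE$ vanishes, as a section of $\cE$, at a finite number $z\ge0$ of points. All of them lie in $U^\circ$ and are nondegenerate zeros of the form $w$.

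\begin{lemma}\label{lemZeros}
If $c\ge2$, then $r/(n+1)\le c_1(\cE)^n\le n^nz$.
\end{lemma}

\begin{proof}
We claim that the Gauss map is generically finite. Its general fibers are locally affine subspaces in the linear coordinates of $\Lie G$, see \cite[\S2]{GH}. Suppose they have positive dimension. Taking Zariski closures, we find through a general point of $\overline{a(U)}$ a coset of a positive-dimensional algebraic subgroup inside $\overline{a(U)}$. There are only countably many such subgroups, so one of them stabilizes $\overline{a(U)}$. Then some nonzero $v\in\Lie G$ lies in every $T_xU$. The hyperplane $v^\perp$ is isotropic, contrary to $c\ge2$.

The Pl\"ucker image of $X'$ is thus an $n$-fold spanning a $\bP^{r-1}$. Its degree is at least $\max(1,r-n)\ge r/(n+1)$, which proves the first inequality.

Suppose that $c_1(\cE)^n>n^nz$. Blow up the $z$ zeros of $w$, with exceptional divisor $F$. Then $w$ is a nowhere vanishing section of $\cE(-F)$. Choose a divisor $M$ with $\cO(M)=\det(\cE(-F))=(\det\cE)(-nF)$. The space of sections of $(\det\cE)^k$ has dimension $c_1(\cE)^nk^n/n!+O(k^{n-1})$, and vanishing to order $kn$ at $z$ points imposes at most $z(kn)^n/n!+O(k^{n-1})$ conditions. So $M$ is big. On a further smooth birational model $X''$ there is therefore an effective $\bQ$-divisor $\Delta$ with $M-\Delta$ ample. We may assume that $\Delta$ and the preimage of $D$ are supported on a simple normal crossing divisor $B$.

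We use the logarithmic Akizuki--Nakano theorem \cite[Corollary 3.8]{Ha}, \cite{AMPW}: if $A$ is an ample $\bQ$-divisor with fractional part supported on $B$, then $H^j(\Omega^p(\log B)(-\lceil A\rceil))=0$ for $p+j<n$. It applies to the terms of the complex
$$
K^\bullet=\big(\Omega^\bullet_{X''}(\log B)(-M+\lfloor\Delta\rfloor),\ w\wedge\big).
$$
It follows that $\bH^{n-1}(K^0\to\dots\to K^{n-1})=0$, so $H^0(K^n)\to\bH^n(K^\bullet)$ is injective.

On the other hand, the evaluation $\bE\otimes\cO\to\Omega^1_{X''}(\log B)$ factors through $\cE$, since it does so generically. We obtain a morphism of complexes
$$
\big(\textstyle\bigwedge^\bullet(\cE(-F))\otimes\cO(-M),\ w\wedge\big)\longrightarrow K^\bullet
$$
which is generically an isomorphism. The source is exact, and its last term is $\cO_{X''}$. The image of $1$ is then a nonzero section of $K^n$ whose class in $\bH^n(K^\bullet)$ is zero. This is a contradiction.
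\end{proof}

We turn to part (i). Fix $x_0\in U$. There is a decomposition
$$
\bE=\bA\oplus\partial(\bL\otimes_{\mathbb R}\bC),
$$
with $\partial$ injective, defined as follows. If $\bE=\bW$, then $\bA=H^0(X,\Omega^1_X)$, and $\bL$ is the space of real pluriharmonic functions $\ell$ on $U$ with $\ell(x_0)=0$ which, locally on $X$, differ from $\sum v_i(\ell)\log|z_i|^2$ by a smooth function. Here $z_i$ is a local equation of the component $D_i$ of $D$, and $v_i(\ell)\in\mathbb R$ is the residue of $\partial\ell$ along $D_i$. The decomposition holds because the residues of a form in $\bW$ give a linear relation among the classes $c_1(D_i)$, and by the $\partial\bar\partial$-lemma every real relation comes from a unique $\ell\in\bL$. If $\bE$ comes from units, then $\bA=0$ and $\bL$ is spanned by the functions $\log|u/u(x_0)|^2$.

Evaluation defines a map $\Log\colon U\to\bL^*$, through which we view functions on $\bL^*$ as functions on $U$. Convex functions become plurisubharmonic. Likewise, we view a semipositive Hermitian form $\theta=\sum|\omega_j|^2$ on $\bA^*$ as the closed form $i\sum\omega_j\wedge\bar\omega_j$ on $X$. For such a $\theta$ and a convex function $h$ of at most linear growth on $\bL^*$, set
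$$
\vol(\theta,h)=\int_U(\theta+i\partial\bar\partial h)^n=\sum_{b=0}^n\vol_b(\theta,h),
$$
where $\vol_b$ is the term of degree $b$ in $h$, and products are taken in the sense of Bedford and Taylor.

Let $\sigma$ be the canonical section of $\cO_X(D)$, with a smooth metric. For large $C$, the function $h+C\log|\sigma|^2$ is bounded above, so it extends to a quasi-plurisubharmonic function on $X$. Hence $\theta+i\partial\bar\partial h$ extends to a closed positive current in the class $[\theta]+2\pi C\,c_1(D)$, with potentials locally bounded on $U$. The non-pluripolar mass of this current is $\vol(\theta,h)$, which is therefore finite.

We need two theorems on such masses. Among cohomologous currents with potentials locally bounded on $U$, a less singular one has at least as much mass \cite[Theorem 1.16]{BEGZ}. For any closed positive $(1,1)$-currents on $X$ one has $\int\langle T_1\wedge\dots\wedge T_n\rangle\ge\prod_j(\int\langle T_j^n\rangle)^{1/n}$, by \cite{DDL}. They give, respectively,
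\begin{gather}
\vol(\theta,h)\le\vol(\theta',h')\quad\text{if }\theta\le\theta'\text{ and }h\le h'+O(1),\label{eqMon}\\
\vol(\theta+\theta',h+h')^{1/n}\ge\vol(\theta,h)^{1/n}+\vol(\theta',h')^{1/n}.\label{eqBM}
\end{gather}
Applying \eqref{eqMon} to all multiples of $\theta$, we see that a bounded change of $h$ leaves each $\vol_b$ unchanged.

For $R>0$, let $\phi_R(t)=t^2/2R$ if $0\le t\le R$, and $\phi_R(t)=t-R/2$ if $t\ge R$. If $N$ is a seminorm on $\bL^*$, then $\phi_R(N)$ is convex and equals $N+O(1)$.

\begin{lemma}\label{lemGrowth}
Let $N=(\sum\ell_j^2)^{1/2}$ with $\ell_j\in\bL$, and let $\kappa=i\sum\partial\ell_j\wedge\bar\partial\ell_j$. Then
$$
\binom nb R^{-b}\int_{\{N<R\}}\theta^{n-b}\wedge\kappa^b
$$
is at most $\vol_b(\theta,N)$, and converges to it as $R\to\infty$.
\end{lemma}

\begin{proof}
Compute $\vol_b(\theta,N)$ with the function $\phi_R(N)$. The open set $\{N<R\}$ contributes the displayed integral. The set $\{N=R\}$ has Lebesgue measure zero, and contributes nothing because $\phi_R(N)$ is of class $C^{1,1}$. On $\{N>R\}$ we integrate the finite measure $\binom nb\theta^{n-b}\wedge(i\partial\bar\partial N)^b$, which does not depend on $R$. This last contribution tends to zero.
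\end{proof}

By an \emph{ellipsoid} we mean a pair $(\theta,N)$ with $\theta$ positive definite on $\bA^*$ and $N$ a Euclidean norm on $\bL^*$. It determines inner products on $\bA$ and $\bL$. Given semipositive self-adjoint operators $A$ on $\bA$ and $Q$ on $\bL$, with orthonormal eigenbases $\omega_j$, $\ell_k$ and eigenvalues $\alpha_j$, $q_k$, put
$$
\theta_A=\sum\alpha_j|\omega_j|^2,\qquad N_Q=\Big(\sum q_k\ell_k^2\Big)^{1/2}.
$$
The next two lemmas estimate the volumes of these pairs in opposite directions.

\begin{lemma}\label{lemSection}
For every ellipsoid $(\theta,N)$ and every $b$, there are orthogonal projections $P$ on $\bA$ and $P'$ on $\bL$, of ranks at most $n$ and $2n$, such that
$$
\vol_b(\theta_P,N_{P'})\ge\frac{\vol_b(\theta,N)}{2r}.
$$
\end{lemma}

\begin{proof}
We may assume that $\vol_b(\theta,N)>0$. By Lemma \ref{lemGrowth}, we can choose $R$ such that the measure $\mu=\binom nbR^{-b}\theta^{n-b}\wedge\kappa^b$ on $\{N<R\}$ has mass at least $\vol_b(\theta,N)/2$. An element $\eta$ of the Hermitian space $E=\bigwedge^{n-b}\bA\otimes\bigwedge^b\bL_\bC$ defines a holomorphic $n$-form on $U$. Put
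$$
H(\eta)=n!\,R^{-b}\int_{\{N<R\}}i^{n^2}\eta\wedge\bar\eta.
$$
This is a semipositive Hermitian form on $E$ of rank at most $r$. Summing the integrand over an orthonormal basis of $E$ gives $\mu$. Consequently $\tr H$ is the mass of $\mu$, and
$$
H(\eta)=\int|\langle\eta,e_x\rangle|^2\,d\mu(x),
$$
where $e_x$ is a unit vector orthogonal to the hyperplane $\{\eta\mid\eta(x)=0\}$. It is defined up to a phase for $\mu$-almost all $x$. By the Cauchy--Schwarz inequality,
$$
\int H(e_x)\,d\mu(x)=\tr(H^2)\ge\frac{(\tr H)^2}r.
$$
So there is a point $x$ with $H(e_x)\ge(\tr H)/r$.

Let $P$ and $P'$ be the orthogonal projections with kernels $\{\omega\mid\omega(x)=0\}$ and $\{\ell\mid d\ell(x)=0\}$. Their ranks are at most $n$ and $2n$. The subspace $E'=\bigwedge^{n-b}P\bA\otimes\bigwedge^bP'\bL_\bC$ contains $e_x$, since all elements of its orthogonal complement vanish at $x$. As $\{N<R\}\subset\{N_{P'}<R\}$, Lemma \ref{lemGrowth} gives
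$$
\vol_b(\theta_P,N_{P'})\ge\tr(H|_{E'})\ge H(e_x)\ge(\tr H)/r.
$$
This is the required bound.
\end{proof}

\begin{lemma}\label{lemExtremal}
There is an ellipsoid $(\theta,N)$ of positive volume such that, for all operators $0\le A\le\frac12$ and $0\le Q\le\frac12$,
$$
\vol(c\,\theta_A,\sqrt c\,N_Q)^{1/n}\le(1+2\tr A+\tr Q)\,\vol(\theta,N)^{1/n}.
$$
\end{lemma}

\begin{proof}
Fix an ellipsoid $(\theta^0,N^0)$, and consider all ellipsoids with $\theta\le\theta^0$ and $N\le N^0$. In suitable bases, orthonormal for $(\theta^0,N^0)$, such an ellipsoid reads
$$
\theta=\sum_{j\le g}\lambda_j|\omega_j|^2,\qquad N^2=\sum_{j>g}\lambda_j^2\ell_j^2,\qquad0<\lambda_j\le1,
$$
where $g=\dim\bA$. Put $\det(\theta,N)=\prod\lambda_j$ and
$$
\Psi(\theta,N)=\frac{\vol(\theta,N)^{1/n}}{\det(\theta,N)^{1/c}}.
$$

We first show that $\inf\Psi>0$. Discard $c-1$ basis vectors with the smallest $\lambda_j$, and let $\lambda$ be the smallest value which remains. Then $\det(\theta,N)\le\lambda^c$. If $P$ and $P'$ are the projections onto the remaining vectors, \eqref{eqMon} gives $\vol(\theta,N)\ge\lambda^n\vol(\theta^0_P,N^0_{P'})$. By Lemma \ref{lemGrowth} with $R=1$, the last volume is at least
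$$
\int_O\Big(\theta^0_P+\tfrac i2\,\partial\bar\partial(N^0_{P'})^2\Big)^n,
$$
where $O\Subset\{N^0<1\}$ is a fixed ball around $x_0$. The remaining vectors span a subspace of $\bE$ of codimension $c-1$. It is not isotropic, so the integral is positive. It depends continuously on $(P,P')$, which ranges over a compact set, so it is at least some constant $\gamma>0$. Thus $\Psi\ge\gamma^{1/n}$.

Choose $(\theta,N)$ with $(1-\frac1{2c})\Psi(\theta,N)\le\inf\Psi$, and write $v=\vol(\theta,N)^{1/n}$. Let $A$ and $Q$ be as in the statement, and let $\tau=2\tr A+\tr Q$. The ellipsoid $(\theta_{1-A},N_{1-Q})$ is among those considered. Passing to it multiplies the determinant by $\det(1-A)\det(1-Q)^{1/2}\ge e^{-\tau}$, since $1-t\ge e^{-2t}$ on $[0,\frac12]$. Hence
$$
\vol(\theta_{1-A},N_{1-Q})^{1/n}\ge\Big(1-\frac1{2c}\Big)e^{-\tau/c}\,v\ge\Big(1-\frac1{2c}-\frac\tau c\Big)v.
$$
Now $\theta_{1-A}+\theta_A=\theta$ and $N_{1-Q}^2+N_Q^2=N^2$. By the Cauchy--Schwarz inequality,
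$$
N_{1-Q}+\frac1{\sqrt c}N_Q\le\sqrt{1+\frac1c}\;N\le\Big(1+\frac1{2c}\Big)N.
$$
So \eqref{eqMon} and \eqref{eqBM} yield
$$
\vol(\theta_{1-A},N_{1-Q})^{1/n}+\vol(\theta_A,N_Q/\sqrt c)^{1/n}\le\Big(1+\frac1{2c}\Big)v.
$$
The second term is therefore at most $(1+\tau)v/c$. Multiplying by $c$ gives the lemma.
\end{proof}

Take the ellipsoid of Lemma \ref{lemExtremal}. For a given $b$, let $P$ and $P'$ be as in Lemma \ref{lemSection}, and put $A=P/2n$ and $Q=P'/2n$. Then $1+2\tr A+\tr Q\le3$, and the two lemmas combine to
\begin{equation}\label{eqKey}
\Big(\frac c{2n}\Big)^{n-b/2}\,\frac{\vol_b(\theta,N)}{2r}\le\vol_b(c\,\theta_A,\sqrt c\,N_Q)\le3^n\vol(\theta,N).
\end{equation}
Some $b$ satisfies $\vol_b(\theta,N)\ge\vol(\theta,N)/(n+1)$. If $c\ge2n$, then using $2(n+1)\le6^{n/2}$ we conclude that
$$
r\ge\frac{(c/2n)^{n/2}}{2(n+1)3^n}\ge\Big(\frac c{108n}\Big)^{n/2}.
$$
If $c<2n$, the final bound holds because $r\ge1$. Theorems \ref{thrmE} and \ref{thrmMain} are now proved.

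\section{Proof of Theorem \ref{thrmML}}

Translating $Y$ and shrinking $T$, we may assume that no nontrivial character of $T$ is constant on $Y$. Let $U$ be the smooth locus of $Y$, and let $\bE$ be the space of invariant 1-forms on $T$. It embeds in $\bW$, because the residues of the forms $du/u$ are integers. By Theorem \ref{thrmE}, it is enough to show that $c(\bE)\ge s-n+1$.

Let $\bE'\subset\bE$ be isotropic of codimension $c$. Its elements are closed and do not span the cotangent space of $U$. So through a general point $x\in U$ there is a nonconstant holomorphic disc on which they all vanish. Let $T'$ be the smallest subtorus with a coset containing this disc. Choose characters $u_1,\dots,u_k$ of $T$ which restrict to coordinates on $T'$.

On the disc, the functions $\log u_j$ are linearly independent over $\bQ$ modulo constants. Ax's theorem \cite{Ax} states that the $u_j$ and the $\log u_j$ then generate a field of transcendence degree at least $k+1$ over $\bC$. The $u_j$ contribute at most $n$. The $\log u_j$ span a complex vector space of dimension at most $c$ modulo constants. Thus $\dim T'=k\le c+n-1$.

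The point $x$ is not isolated in its fiber of $Y\to T/T'$. Since $T$ has countably many subtori, a single $T'$ has this property for a Zariski dense set of points $x$. The image of $Y$ in $T/T'$ then has dimension less than $n$. So $s\le\dim T'\le c+n-1$, as required.

\section{Proof of Theorem \ref{thrmSurf}}

Let $n=2$ and $\bE=\bW$, so that $c\ge\delta-1\ge2$ by Lemma \ref{lemJump}. Fix the ellipsoid $(\theta,N)$ of Lemma \ref{lemExtremal}. If $\vol_0$ or $\vol_1$ accounts for at least a third of its volume, then \eqref{eqKey} bounds $r$ from below by a constant times $c^{3/2}$, which is more than we claim. For the first assertion we may therefore assume that
$$
v^2:=\vol(0,N)\ge\tfrac13\vol(\theta,N).
$$

Recall the residues $v_i\in\bL^*$. Call a point of $D_i\cap D_j$ \emph{essential} if $v_i$ and $v_j$ are linearly independent, and attach to it the plane which they span. Let $\Pi_1,\dots,\Pi_e$ be the distinct planes obtained in this way.

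\begin{lemma}\label{lemGraph}
$e\le3\,h^0(X,K_X+D)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the dual graph of $D$, and label each edge from $i$ to $j$ by $v_i\wedge v_j$. For every $i$ we have $\sum_j(D_i\cdot D_j)v_j=0$. So the labels of the edges leaving a vertex sum to zero. In the subgraph formed by the essential edges, there is thus no vertex of valence one, and the two edges at a vertex of valence two have the same plane. After vertices of valence two are suppressed, each component is a circle or has all valences at least three. Hence $e\le3b_1(\Gamma)$. Finally, $H_1(\Gamma,\bC)\cong\mathrm{gr}^W_4H^2(U,\bC)$ is a quotient of $F^2H^2(U,\bC)=H^0(X,K_X+D)$, by \cite{De2}.
\end{proof}

Let $P_k$ be the orthogonal projection of $\bL^*\cong\bL$ onto $\Pi_k$, and let $N_k=N_{P_k}$.

\begin{lemma}\label{lemMass}
There are $m_1,\dots,m_e>0$ with $\sum m_k=1$ such that, for every nonempty $S\subset\{1,\dots,e\}$,
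$$
\vol\big(0,\max_{k\in S}N_k\big)\ge v^2\sum_{k\in S}m_k.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lemGrowth}, $v^2=\lim R^{-2}\int_{\{N<R\}}\kappa^2$. Consider a small coordinate polydisc in $X$ in which $D\subset\{z_1z_2=0\}$. Let $v_1,v_2$ be the residues along the two axes, taken to be zero for an axis not in $D$. With $t_i=-\log|z_i|^2$ we have
$$
\Log=-t_1v_1-t_2v_2+O(1).
$$

Suppose that $v_1\wedge v_2=0$. Then each form $\partial\ell\wedge\partial\ell'$ is a sum of a holomorphic form and of forms with a simple pole along one axis only, and such an axis has $v_i\ne0$. When the other coordinate is fixed, the condition $N<R$ confines $t_i$ to an interval of length $O(R)$. So the polydisc contributes $O(R)$ to the integral, and nothing to the limit.

Suppose instead that the polydisc is centered at an essential point $p$, with plane $\Pi_k$. Then
\begin{equation}\label{eqLocal}
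\kappa^2=\big(2|v_1\wedge v_2|^2+O(|z|)\big)\,dt_1\,dt_2\,d\arg z_1\,d\arg z_2.
\end{equation}
Substituting $t=R\tau$, we see that the contribution to the limit is
$$
\mu_p=8\pi^2|v_1\wedge v_2|^2\cdot\mathrm{area}\{\tau\in\mathbb R_{>0}^2\mid N(\tau_1v_1+\tau_2v_2)<1\}.
$$
Thus $v^2=\sum_p\mu_p$. Define $v^2m_k$ as the sum of the $\mu_p$ over the points with plane $\Pi_k$.

Now let $k\in S$, and compute the volume of $\max_SN_j$ with the function $h=\phi_R(\max_SN_j)$. On the open set where $N_k<R$ and $N_j<N_k$ for all $j\in S\setminus\{k\}$, we have $h=N_k^2/2R$. Since $P_k$ fixes $v_1$ and $v_2$, the form $R^2(i\partial\bar\partial h)^2$ has there the same expansion \eqref{eqLocal} near $p$. At a point of $\Pi_k$ outside finitely many lines, $N_j<N_k=N$ for all $j\ne k$. So almost every $\tau$ in the sector defining $\mu_p$ corresponds, for large $R$, to points of this open set. By Fatou's lemma, the mass of $(i\partial\bar\partial h)^2$ on the polydisc is at least $\mu_p-o(1)$. It remains to sum over disjoint polydiscs and let $R\to\infty$.
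\end{proof}

Form a list in which the index $k$ appears $\lfloor2em_k\rfloor$ times. It has at least $e$ entries. Keep $2^m$ of them, where $e/2<2^m\le e$, and denote the corresponding seminorms by $N'_1,\dots,N'_{2^m}$. By Lemma \ref{lemMass}, the maximum of any $s$ of them has volume at least $sv^2/2e$.

For $0\le j\le m$, let $M_j$ be the average of $\max_{k\in S}N'_k$ over all sets $S$ of $2^{m-j}$ entries. By \eqref{eqBM}, $\vol(0,2^{j/2}M_j)^{1/2}\ge v\sqrt{2^m/2e}\ge v/2$. So the seminorm $M=\sum_j2^{j/2}M_j$ satisfies
\begin{equation}\label{eqLower}
\vol(0,M)^{1/2}\ge(m+1)\,v/2.
\end{equation}

To bound $M$ from above, fix a point of $\bL^*$, and let $a_1\ge a_2\ge\cdots$ be the values of the $N'_k$ there. Each entry lies in a fraction $2^{-j}$ of the sets $S$. Therefore
$$
M_j\le a_{2^j}+2^{-j}\sum_{k\le2^j}a_k\le2^{1-j}\sum_{k\le2^j}a_k.
$$
Summing a geometric series and applying the Cauchy--Schwarz inequality, we get
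$$
M\le7\sum_{k\le2^m}\frac{a_k}{\sqrt k}\le7\sqrt{m+1}\,\Big(\sum_k a_k^2\Big)^{1/2}=14\sqrt{(m+1)e}\;N_Q,
$$
where $4eQ$ is the sum of the projections in our list. As $\tr Q\le\frac12$, Lemma \ref{lemExtremal} with $A=0$ gives $\vol(0,\sqrt c\,N_Q)^{1/2}\le\frac32\sqrt3\,v\le3v$. Comparing with \eqref{eqLower}, we find
$$
(m+1)\,c\le84^2e.
$$
In particular $e\ge c/84^2$, and so $m+1\ge\max(1,\log_2(c/84^2))$. The same inequality now bounds $e$ from below by a constant times $c\log c$. Together with Lemma \ref{lemGraph}, this proves the first assertion.

Finally, let $U$ be very affine. The planes $T_xU$, for $x\in U^\circ$, span $\bW^*$. So we can find a sequence of at least $\frac12\dim\bW$ of them, none contained in the sum of its predecessors. Their Pl\"ucker vectors are linearly independent, whence $\dim\bW\le2r$. By Theorem \ref{thrmE}(ii), $r\le12\chi(U)$. Thus $b_1(U)\le2\dim\bW\le48\chi(U)$, and
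$$
h^0(X,K_X+D)\le b_2(U)=\chi(U)+b_1(U)-1\le49\chi(U).
$$
The second assertion follows from the first.

\end{document}
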